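# A short solution of the Ercolani–Sinha constraints for trigonal 3-monopole curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braden and Enolski solved the Ercolani–Sinha constraints for the curves $\eta^3+\chi f(\zeta)=0$ with $\deg f=6$, and found the solutions with $f=\zeta^6+b\zeta^3-1$ explicitly. We give a short proof of both results. The Ercolani–Sinha cycle is Poincaré dual to an explicit harmonic form, so the constraints say that this one form has integer periods. For the symmetric curves, its periods can be read off from a parallelogram. No period matrix is used, and the symmetric case needs no homology basis.

## 1. The theorem and its history

Let $f$ be a monic sextic with distinct roots, and let $\chi=\kappa^3\neq0$. The substitution $z=\zeta$, $w=-\eta/\kappa$ identifies the curve $\eta^3+\chi f(\zeta)=0$ in $T\mathbb P^1$ with the compact genus four curve
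$$C:\quad w^3=f(z).$$
A basis of its holomorphic differentials is
$$\omega=\frac{dz}{w},\qquad \omega_j=\frac{z^j\,dz}{w^2}\quad(j=0,1,2).$$
Put $\rho=e^{2\pi i/3}$ and $R(z,w)=(z,\rho w)$.

The *Ercolani–Sinha constraints* ask for a class $c\in H_1(C,\mathbb Z)$ with
$$\int_c\omega=6\kappa,\qquad \int_c\omega_0=\int_c\omega_1=\int_c\omega_2=0. \tag{ES}$$
By [ES, HMR], such a class exists exactly when Hitchin's line bundle $L^2$ is trivial on the curve, and for the spectral curve of a monopole it must be primitive. As in [BE], the problem is to solve (ES).

The main result of [BE] is the following (Propositions 4.1 and 5.1 there).

**Theorem.**

**(A)** *Let $H=\operatorname{diag}(1,1,1,-1)$. Let $\mathfrak a_i,\mathfrak b_i$ be a symplectic basis of $H_1(C,\mathbb Z)$, in either orientation convention, with $R\mathfrak b_i=H_{ii}\mathfrak a_i$. Put $x_i=\int_{\mathfrak a_i}\omega$. For $\mathbf n,\mathbf m\in\mathbb Z^4$ put*
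$$d=\mathbf n\cdot H\mathbf n-\mathbf m\cdot\mathbf n+\mathbf m\cdot H\mathbf m .$$
*Then $c=\mathbf n\cdot\mathfrak a+\mathbf m\cdot\mathfrak b$ satisfies (ES) if and only if $d\ne0$ and*
$$\mathbf x=\frac{6\kappa}{d}\,(H\mathbf n+\rho^2\mathbf m).$$

**(B)** *Write $F(t)={}_2F_1(\frac13,\frac23;1;t)$. For integers $m,n$ with $(m+n)(m-2n)<0$, there is a unique $t\in(0,1)$ with*
$$\frac{F(t)}{F(1-t)}=\frac{2n-m}{m+n}. \tag{1}$$
*Put*
$$b=\frac{1-2t}{\sqrt{t(1-t)}},\qquad \kappa=-(m+n)\,\frac{2\pi}{3\sqrt3}\,\bigl(t(1-t)\bigr)^{1/6}F(t). \tag{2}$$
*This gives a bijection from such pairs $(m,n)$ onto the curves*
$$\eta^3+\kappa^3(\zeta^6+b\zeta^3-1)=0,\qquad b,\kappa\in\mathbb R,\quad\kappa\neq0,$$
*for which (ES) has a solution. The solution is primitive if and only if $\gcd(m,n)=1$.*

In [BE] the factor $(t(1-t))^{1/6}$ is written as $\alpha(1+\alpha^6)^{-1/3}$, where $\alpha^6=t/(1-t)$.

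### Previous work

The tetrahedral curve $b=5\sqrt2$ was treated in [HMM] and [HMR]. The only proof of the full theorem that I know is that of [BE]. The later accounts [BE2, BE3, Br] quote it, and the genus two reduction of [BDE] takes its solutions as input.

That proof starts from an explicit symplectic basis of eight cycles. It derives the Wellstein–Matsumoto formula for the $4\times4$ period matrix and substitutes it into (ES) to obtain (A). It then computes the periods of the symmetric curve in that basis, and eliminates six of the eight integers to obtain (B).

### What is new

The theorem is Braden and Enolski's. The contribution here is its proof, which rests on two observations.

1. (ES) is solvable if and only if one explicit real 1-form has integer periods (Lemma 1). Part (A) is this statement in coordinates.
2. In the metric $|\omega|$, the symmetric curve consists of 18 congruent parallelograms (Lemma 2). This normalises the form, and its group of periods turns out to be $m\mathbb Z+n\mathbb Z$. Existence, completeness and primitivity in (B) follow together, without using (A).

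The whole proof is in §§2–4. It uses Poincaré duality, the Hodge decomposition of a curve, the argument principle and Euler's integral for $F$.

Section 5 is not needed for the theorem. It recovers the principal consequences drawn in [BE]: the algebraicity of $t$, the tetrahedral constants, and the reduction to elliptic theta functions. There these rely on Ramanujan's identities [BBG] or on computer algebra, and here they need neither.

The flat metric $|dz/w|$ is an instance of the cone metrics studied by Thurston [Th]. That $F(t)$ and $F(1-t)$ measure the sides of a Schwarz–Christoffel parallelogram is known; see [AQVV]. Like the original theorem, this paper does not decide Hitchin's remaining nonsingularity condition.

## 2. The dual of the Ercolani–Sinha cycle

For a closed 1-form $\varphi$ on $C$, let $\operatorname{Per}(\varphi)$ be the group of its integrals over integral cycles. Define
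$$A=\frac i2\int_C\omega\wedge\bar\omega>0,\qquad h=\frac6A\operatorname{Im}(\bar\kappa\,\omega).$$
Thus $A$ is the area of $C$ in the metric $|\omega|$.

**Lemma 1.** *Exactly one real class $c\in H_1(C,\mathbb R)$ satisfies the equations (ES). It is the Poincaré dual of $h$, defined by $\int_c\varphi=\int_C\varphi\wedge h$ for all closed $\varphi$. Hence (ES) has an integral solution if and only if $\operatorname{Per}(h)\subseteq\mathbb Z$, and a primitive one if and only if $\operatorname{Per}(h)=\mathbb Z$.*

*Proof.* For holomorphic $\varphi$ we have $\varphi\wedge h=(3i\kappa/A)\,\varphi\wedge\bar\omega$. So $\int_C\omega\wedge h=6\kappa$. The automorphism $R$ multiplies $\omega_j\wedge\bar\omega$ by $\rho^2$ and preserves its integral, so $\int_C\omega_j\wedge h=0$. Thus the dual of $h$ satisfies (ES).

It is the only real solution, because the holomorphic forms and their conjugates span $H^1(C,\mathbb C)$. The last sentence of the lemma is Poincaré duality over $\mathbb Z$. ∎

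## 3. Proof of (B)

Let $f=z^6+bz^3-1$ with $b$ real. There is a unique $\alpha>0$ with $b=\alpha^{-3}-\alpha^3$, and then
$$-f(z)=(1-z^3/\alpha^3)(1+\alpha^3z^3).$$
The roots of $f$ are $\rho^k\alpha$ and $-\rho^k/\alpha$. Put $t=\alpha^6/(1+\alpha^6)$. Then $b=(1-2t)/\sqrt{t(1-t)}$, and $b\mapsto t$ is a bijection from $\mathbb R$ to $(0,1)$.

Define the lengths
$$p=\int_0^{\alpha}|f(z)|^{-1/3}\,dz,\qquad q=\int_{-1/\alpha}^0|f(z)|^{-1/3}\,dz .$$
Euler's integral reads
$$F(t)=\frac{\sqrt3}{2\pi}\int_0^1u^{-1/3}(1-u)^{-2/3}(1-tu)^{-1/3}\,du. \tag{3}$$
Substitute $z^3=\alpha^3(1-u)$ in $p$, and note that $\alpha\mapsto1/\alpha$ exchanges $p$ with $q$ and $t$ with $1-t$. This gives
$$p=\frac{2\pi}{3\sqrt3}\bigl(t(1-t)\bigr)^{1/6}F(t),\qquad q=\frac{2\pi}{3\sqrt3}\bigl(t(1-t)\bigr)^{1/6}F(1-t). \tag{4}$$

Write $\mathcal O=\mathbb Z[\rho]$, so that $(1-\rho)\mathcal O=i\sqrt3\,\mathcal O$.

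**Lemma 2.** *We have $A=9\sqrt3\,pq$ and $\operatorname{Per}(\omega)=3p\,\mathcal O+i\sqrt3\,(p+q)\,\mathcal O$.*

*Proof. The area.* Put $\varepsilon=e^{i\pi/3}$. On the sector $0\le\arg z\le\pi/3$ consider
$$G(z)=\int_0^z(1-u^3/\alpha^3)^{-1/3}(1+\alpha^3u^3)^{-1/3}\,du,$$
with principal branches in the interior. The function $G$ is continuous on the closed sector, including at $\infty$.

Along the real ray, $dG$ has direction $1$ before the root $\alpha$ and direction $\varepsilon$ after it. Along the other ray, $dG$ has direction $\varepsilon$ before the root $\varepsilon/\alpha$ and direction $1$ after it. So the boundary of the sector is mapped once around the parallelogram with vertices $0,\ p,\ p+\varepsilon q,\ \varepsilon q$. By the argument principle, $G$ maps the sector bijectively onto this parallelogram.

Since $|dG|=|\omega|$, the sector has area $\frac{\sqrt3}2pq$. The function $|f|$ is invariant under $z\mapsto\rho z$ and $z\mapsto\bar z$, so all six sectors have this area. There are three sheets, so $A=18\cdot\frac{\sqrt3}2pq$.

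*The periods.* Join $0$ to each root $\lambda$ by a segment. On the sheet with $w(0)=-1$, the integrals $I_\lambda=\int_0^\lambda\omega$ are
$$I_{\rho^k\alpha}=-\rho^kp,\qquad I_{-\rho^k/\alpha}=\rho^kq. \tag{5}$$
On the other two sheets they are multiplied by $\rho$ and $\rho^2$.

The complement of this star in $\mathbb P^1$ is a disc without branch points, so it lifts to three discs. The preimage of the star therefore carries all of $H_1(C,\mathbb Z)$. This preimage is the complete bipartite graph on the three points over $0$ and the six branch points, and the homology of that graph is generated by its 4-cycles. Hence $\operatorname{Per}(\omega)$ is generated by the numbers
$$(\rho^j-\rho^k)(I_\lambda-I_\mu).$$
The first factors generate the group $(1-\rho)\mathcal O$. By (5), the second factors generate the $\mathcal O$-module $(1-\rho)p\,\mathcal O+(p+q)\mathcal O$. Multiplying gives the claim. ∎

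Now let $\kappa\ne0$ be real. Define **real** numbers $m,n$ by
$$\kappa/p=-(m+n),\qquad \kappa/q=m-2n. \tag{6}$$
They automatically satisfy $(m+n)(m-2n)<0$. Put $\psi=\kappa\omega/(3pq)$. Lemma 2 and (6) give
$$h=\frac2{\sqrt3}\operatorname{Im}\psi,\qquad \operatorname{Per}(\psi)=(m-2n)\,\mathcal O+i\sqrt3\,n\,\mathcal O. \tag{7}$$
The imaginary parts of $\mathcal O$ and of $i\sqrt3\,\mathcal O$ both form the group $\frac{\sqrt3}2\mathbb Z$. Therefore
$$\operatorname{Per}(h)=(m-2n)\mathbb Z+n\mathbb Z=m\mathbb Z+n\mathbb Z .$$
By Lemma 1, (ES) is solvable exactly when $m$ and $n$ are integers, and the solution is primitive exactly when they are coprime.

By (4), the equations (6) are equivalent to (1) and (2). By (3), $F$ increases continuously and strictly from $1$ to $\infty$ on $[0,1)$. So $F(t)/F(1-t)$ is a bijection from $(0,1)$ to $(0,\infty)$, and each pair with $(m+n)(m-2n)<0$ comes from exactly one $(b,\kappa)$. This proves (B). ∎

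## 4. Proof of (A)

Let $f$ be general again. Write $\mathfrak a_i\cdot\mathfrak b_j=\sigma\delta_{ij}$, where $\sigma=\pm1$. In coordinates, $c$ is Poincaré dual to $h$ exactly when
$$n_i=\int_{\mathfrak b_i}\sigma h,\qquad m_i=-\int_{\mathfrak a_i}\sigma h .$$
Put $\xi_\kappa=\sigma A/(3\sqrt3\,\bar\kappa)$, so that $\sigma h=\frac2{\sqrt3}\operatorname{Im}(\omega/\xi_\kappa)$.

Since $R^*\omega=\rho^{-1}\omega$, the vector of $\mathfrak b$-periods of $\omega$ is $\rho H\mathbf x$. Write $\mathbf x/\xi_\kappa=H\mathbf u+\rho^2\mathbf v$ with $\mathbf u,\mathbf v\in\mathbb R^4$. Then $\sigma h$ has $\mathfrak a$-periods $-\mathbf v$ and $\mathfrak b$-periods $\mathbf u$. So Lemma 1 says
$$c\text{ satisfies (ES)}\iff \mathbf x=\xi_\kappa(H\mathbf n+\rho^2\mathbf m). \tag{8}$$

It remains to rewrite the constant. Whenever $\mathbf x=\xi(H\mathbf n+\rho^2\mathbf m)$, we have
$$\int_c\omega=(\mathbf n+\rho H\mathbf m)\cdot\mathbf x=\xi d.$$
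If (ES) holds, this and (8) give $\xi_\kappa d=6\kappa$, as required. Conversely, suppose the relation holds with $\xi=6\kappa/d$, and choose $\kappa'$ with $\xi_{\kappa'}=\xi$. By (8), $c$ satisfies (ES) with $\kappa'$ in place of $\kappa$. Then $6\kappa'=\xi d=6\kappa$. ∎

**Remark (the vectors of [BE]).** In the symmetric case, order the roots $\lambda_1,\dots,\lambda_6$ by argument, starting with $\lambda_1=\alpha$. Let $[i,j]_k$ run from $\lambda_i$ to $\lambda_j$ along the star, on the sheet $w(0)=-\rho^{k-1}$. The basis of [BE] has
$$\mathfrak a_i=[2i-1,2i]_1+[2i,2i-1]_2\quad(i\le3),\qquad \mathfrak a_4=[1,2]_3+[2,6]_1+[6,5]_3+[5,1]_2 .$$
By (5), $x_i=\rho^{i-1}(1-\rho^2)(p+\rho^2q)$ for $i\le3$, and $x_4=3\rho p-3\rho^2q$. By (6), this says $\mathbf x=-(3pq/\kappa)(H\mathbf n+\rho^2\mathbf m)$ with
$$\mathbf n=(n,\ m-n,\ -m,\ 2n-m),\qquad \mathbf m=(m,\ -n,\ n-m,\ -3n).$$
For these vectors $d=2(m+n)(m-2n)=-2\kappa^2/(pq)$. So by (A) they are the coordinates of $c$.

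## 5. Consequences

Throughout this section the curve is one of those in (B).

### 5.1 The number $t$ is algebraic

In [BE, BE3] this comes from modular equations of signature 3. We use instead the classical rigidity of covers with three branch points (the "easy half" of Belyi's theorem).

By (7), integrating $\psi$ from a fixed point of $R$ defines a map $\Pi:C\to E=\mathbb C/\mathcal O$ with $\Pi\circ R=\rho^{-1}\Pi$. It descends to a rational function
$$\beta:\ \mathbb P^1=C/\langle R\rangle\longrightarrow E/\langle\rho\rangle\cong\mathbb P^1 .$$
The map $E\to E/\langle\rho\rangle$ ramifies only at the three fixed points of $\rho$. Call their images $0,1,\infty$. The map $\Pi$ ramifies only at the zeros of $\omega$, which are the six fixed points of $R$. So all critical values of $\beta$, and all values $\beta(\lambda_i)$, lie in $\{0,1,\infty\}$.

Change the source coordinate so that $\alpha,\rho\alpha,\rho^2\alpha$ become $0,1,\infty$. Consider the rational functions of degree $\deg\beta$ that are branched only over $\{0,1,\infty\}$ and map this set into itself. There are finitely many, since there are finitely many monodromies and finitely many choices of three points in the special fibres. They are permuted by $\operatorname{Aut}(\mathbb C)$, so they are defined over $\overline{\mathbb Q}$.

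Hence the new coordinate of the root $-1/\alpha$ is algebraic. This coordinate is a cross-ratio of $1,\rho,\rho^2,-\alpha^{-2}$. So $\alpha$, $t$ and $b$ are algebraic. ∎

### 5.2 The tetrahedral curve

We show that $(m,n)=(1,1)$ gives
$$b=5\sqrt2,\qquad t=\frac12-\frac{5\sqrt3}{18},\qquad \kappa=-\frac{\Gamma(\frac16)\Gamma(\frac13)}{6\cdot2^{1/6}\sqrt\pi}.$$

Take $b=5\sqrt2$, so that $t$ is as stated and $\alpha^2=2-\sqrt3$. Then $|\alpha-\rho\alpha|=|1+\rho\alpha^2|$, which says that $\alpha,\rho\alpha,\rho^2\alpha$ are mutually orthogonal points of the round sphere. The other roots are their antipodes, so the six roots form a regular octahedron.

Up to a constant, the flat metric $|f|^{-1/3}|dz|$ is the round metric times $\prod_i\delta(z,\lambda_i)^{-1/3}$, where $\delta$ is chordal distance. It is therefore invariant under all symmetries of the octahedron. The edges and medians of the faces are mirror lines, hence straight. Each face is thus a Euclidean equilateral triangle.

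The segment $[0,\alpha]$ joins the centre of a face to a vertex, so the circumradius is $p$. The segment from $0$ to $-1/\alpha$ runs to the midpoint of an edge and then along a median of the next face. Hence
$$q=\tfrac12p+\tfrac32p=2p.$$
This is (1) for $(m,n)=(1,1)$, and $\kappa=-2p$.

To find $p$, rotate the vertices to $0,\infty,\pm1,\pm i$. The metric becomes $|K(z-z^5)|^{-1/3}|dz|$ for some $K>0$. The rotation invariant $|f|/(1+|z|^2)^3$ equals $1$ at a face centre, and one face centre is now $\alpha e^{i\pi/4}$. So
$$K=\frac{(1+\alpha^2)^3}{\alpha(1+\alpha^4)}=\sqrt{27/2}.$$
The length of an edge is therefore
$$\sqrt3\,p=K^{-1/3}\int_0^1(z-z^5)^{-1/3}dz=\frac{2^{1/6}}{4\sqrt3}\,B\!\left(\tfrac16,\tfrac23\right).$$
The duplication formula $\Gamma(\frac13)\Gamma(\frac56)=2^{1/3}\sqrt\pi\,\Gamma(\frac23)$ gives the stated $\kappa$. ∎

Exchanging $t$ and $1-t$ shows that $(m,n)=(0,1)$ gives $b=-5\sqrt2$ with the same $\kappa$. The radicals tabulated in [BE] for the ratios $3$ and $4$ come from applying modular equations of [BBG] to (1). We do not rederive them.

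### 5.3 Reduction to elliptic theta functions

Let $\gcd(m,n)=1$, and put
$$r=2n-m,\qquad s=m+n,\qquad D=2rs=|d|,\qquad g=\gcd(r,s).$$
Since $r+s=3n$ and $2s-r=3m$, we have $g=3$ if $3\mid r$, and $g=1$ otherwise.

**Proposition.** *Let $\ell$ be any integer with $\gcd(\ell,D)=g$. There is a canonical homology basis with $\mathfrak a_1=c$ in which the normalised period matrix $\tau$ has first row*
$$\Bigl(\frac{\rho+2}{D},\ \frac{\ell}{D},\ 0,\ 0\Bigr).$$
*If $g=1$, one may replace $\rho+2$ by $\rho$.*

*Proof.* We first prove the lattice fact behind the classical Weierstrass–Poincaré reduction. Give $\Lambda=H^1(C,\mathbb Z)$ its unimodular form $\langle\varphi,\varphi'\rangle=\int_C\varphi\wedge\varphi'$, and put $N=D/g\ge2$. Call a pair $(e,e')$ *admissible* if it extends to a $\mathbb Z$-basis of $\Lambda$ and $\langle e,e'\rangle=N$. We claim that the symplectic group acts transitively on admissible pairs.

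Choose $u\in\Lambda$ with $\langle u,e\rangle=0$ and $\langle u,e'\rangle=1$. Then $v=e-Nu$ is nonzero and orthogonal to $u$ and $e'$.

We can arrange that $v$ is primitive. Take a primitive $y$ orthogonal to $e,e'$ and not proportional to $v$. In a basis starting with $y$, let $k$ be the first coordinate of $v$, and let $k'\neq0$ be the gcd of the others. Since $e$ is primitive, $\gcd(k,k',N)=1$. Let $j$ be the product of the primes dividing $k'$ but not $k$. Replacing $u$ by $u+jy$ makes $v$ primitive, because $\gcd(k-Nj,k')=1$.

Now $u_1=u$, $v_1=e'$, $v_2=v$ extend to a basis with $\langle u_i,v_j\rangle=\delta_{ij}$ and $\langle u_i,u_j\rangle=\langle v_i,v_j\rangle=0$. In it $(e,e')=(Nu_1+v_2,\ v_1)$. This normal form proves the claim.

Since $\gcd(r,n)=1$, (7) gives
$$\operatorname{Per}(\psi)=r\mathcal O+i\sqrt3\,\mathcal O=g\mathbb Z+(\rho+2)\mathbb Z .$$
Write $\psi=h'+(\rho+2)h$ with $h'$ real. Then $(h'/g,\,h)$ maps $H_1(C,\mathbb Z)$ onto $\mathbb Z^2$. Computing the area of $C$ in the metric $|\psi|$ gives
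$$\frac{\sqrt3}2\langle h',h\rangle=\frac{\kappa^2A}{9p^2q^2}=\sqrt3\,rs .$$
So $(h'/g,\,h)$ is admissible. The pair $(Nu_1+(\ell/g)v_2,\ v_1)$ is also admissible. Hence in a suitable symplectic basis
$$[h]=v_1,\qquad [\psi/D]=u_1+\frac{\rho+2}{D}\,v_1+\frac{\ell}{D}\,v_2 .$$
In the dual homology basis, the first equation says that $c=\mathfrak a_1$. The second says that $\psi/D$ is the first normalised differential and has the stated $\mathfrak b$-periods. If $g=1$, the same argument applies to $\psi=h'+\rho h$. ∎

This contains Theorem 5.4 of [BE], where $d$ in the denominators must be read as $|d|$ for $\operatorname{Im}\tau$ to be positive. That theorem takes $\ell=\gcd(X,Y)$, where $\mu m+\nu n=1$ and
$$X=2s+(1+\nu)r,\qquad Y=-s+(1+\mu)r .$$
Since $nX+mY=D+r$, a common divisor of $X,Y,D$ divides $r$, and hence $s$. Conversely $g$ divides $X,Y,D$. So $\gcd(\ell,D)=g$, as required.

In the basis of the proposition, the Ercolani–Sinha vector $\frac12(\mathbf n+\tau\mathbf m)$ is $(\frac12,0,0,0)$. Splitting the theta series by its second summation index modulo $D$ gives
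$$\theta(z_1,\dots,z_4;\tau)=\sum_{j=0}^{D-1}C_j(z_2,z_3,z_4)\;\theta\!\left(z_1+\frac{j\ell}{D};\ \frac{\rho+2}{D}\right),$$
with coefficients $C_j$ independent of $z_1$. Along the Ercolani–Sinha flow, the theta function is therefore a finite linear combination of genus one theta functions. This is Theorem 5.5 of [BE].

## References

- **[AQVV]** G. D. Anderson, S.-L. Qiu, M. K. Vamanamurthy, M. Vuorinen, *Generalized elliptic integrals and modular equations*, Pacific J. Math. 192 (2000), 1–37.
- **[BBG]** B. C. Berndt, S. Bhargava, F. G. Garvan, *Ramanujan's theories of elliptic functions to alternative bases*, Trans. Amer. Math. Soc. 347 (1995), 4163–4244.
- **[BDE]** H. W. Braden, A. D'Avanzo, V. Z. Enolski, *On charge-3 cyclic monopoles*, Nonlinearity 24 (2011), 643–675.
- **[BE]** H. W. Braden, V. Z. Enolski, *Monopoles, curves and Ramanujan*, arXiv:0704.3939.
- **[BE2]** H. W. Braden, V. Z. Enolski, *On the tetrahedrally symmetric monopole*, Comm. Math. Phys. 299 (2010), 255–282.
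- **[BE3]** H. W. Braden, V. Z. Enolski, *On the existence of non-abelian monopoles: the algebro-geometric approach*, arXiv:1009.3837.
- **[Br]** H. W. Braden, *Spectral curves are transcendental*, arXiv:1812.11093.
- **[ES]** N. Ercolani, A. Sinha, *Monopoles and Baker functions*, Comm. Math. Phys. 125 (1989), 385–416.
- **[HMM]** N. J. Hitchin, N. S. Manton, M. K. Murray, *Symmetric monopoles*, Nonlinearity 8 (1995), 661–692.
- **[HMR]** C. J. Houghton, N. S. Manton, N. M. Romão, *On the constraints defining BPS monopoles*, Comm. Math. Phys. 212 (2000), 219–243.
- **[Th]** W. P. Thurston, *Shapes of polyhedra and triangulations of the sphere*, Geom. Topol. Monogr. 1 (1998), 511–549.
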